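\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\co}{\mathcal O}
\newcommand{\cg}{\mathcal G}
\newcommand{\cf}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fl}{\mathcal Fl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric degenerations of local models]{Toric degenerations of local models of Shimura varieties}
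\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura variety, local model, toric degeneration, Demazure crystal, Frobenius splitting}
\subjclass[2020]{14G35, 14M15, 14M25}

\begin{abstract}
We prove that the local models of Pappas--Zhu and of Levin, for every parahoric level and every coweight, degenerate to normal toric schemes with reduced special fiber, under the usual condition that $p\nmid|\pi_1(G_{der})|$. This strengthens their normality and Cohen-Macaulayness.
\end{abstract}

\maketitle

\section*{Introduction}

The \'etale local structure of an integral model of a Shimura variety at parahoric level is governed by its local model, a projective scheme over a discrete valuation ring that is defined by group theory alone; see \cite{PRS}. For the modular curve of level $\Gamma_0(p)$ the local model is a toric scheme, with the equation $xy=p$ near the node of its special fiber. Such examples are rare, since the generic fiber is a flag variety and is usually not toric.

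Pappas and Zhu \cite{PZ} constructed local models for tamely ramified groups $G$. When $p\nmid|\pi_1(G_{der})|$, they proved normality and conjectured Cohen-Macaulayness. Levin \cite{Le} extended the construction to arbitrary Weil restrictions of such groups. Using the wonderful compactification, He \cite{He} proved the conjecture for unramified groups, minuscule coweights and levels contained in a hyperspecial subgroup. Haines and Richarz \cite{HR} proved it for $p>2$. Fakhruddin, Haines, Louren\c co and Richarz \cite{FHLR} treated almost all groups in all residue characteristics, and He, Schremmer and Yu \cite{HSY} settled the remaining cases by showing that the admissible set is shellable.

In this paper we prove a stronger statement. After a finite extension of the base ring, each of the local models of \cite{PZ} and \cite{Le} \emph{degenerates flatly to a normal toric scheme with reduced special fiber}. The level and the coweight are arbitrary. One degeneration of a multigraded section ring treats all parahoric levels together, and it takes each Schubert variety of the special fiber to a reduced union of toric varieties. See Theorem \ref{main}. By Hochster's theorem \cite{Ho}, the models and their section rings are then normal and Cohen-Macaulay. In particular we recover the main theorem of \cite{He}. As in that paper, our input is the description of the special fiber that comes from Zhu's coherence theorem \cite{Z}. We do not use any earlier result on the Cohen-Macaulayness of local models.

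We now describe the proof. For a single Schubert variety, toric degenerations were obtained by Caldero \cite{C} from the dual canonical basis and Littelmann's string cones \cite{Li1}; see also \cite{AB} and \cite{Kav}. This method applies to each component of the special fiber. The difficulty is to fit the components into one toric scheme, since the canonical basis lives on the special fiber and changes with the level.

We first put the local model into a family over $\co[t]$ on which loop rotation acts, where $\co$ is the base ring. Related families appear in \cite{PZ} and \cite{Lo}. Each component of the fiber at $t=0$ gives an affine chart and a monomial order on the fiber at $t=1$. We construct an anticanonical section whose leading monomial is the product of the coordinates in every chart. The associated Frobenius splitting produces bases of sections that are adapted to all the charts at once. The link between splittings and leading monomials comes from Knutson \cite{Kn}, and splittings of local models in equal characteristic were constructed by Zhu \cite{Z}. Bases of this kind are called valuatively independent. They were constructed by other methods in \cite{CMMM} and \cite{BL}, for cluster varieties and Calabi--Yau pairs.

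The main step is to move the polarization along a segment, starting at a special vertex. At the start, every basis element is nonzero on one fixed component. As the polarization moves, the element passes from one component to another, and at each passage it is nonzero on both. There its two leading monomials can be compared in a Demazure crystal. The number of passages is bounded. It follows that the monoid of leading monomials is the set of lattice points of a polyhedral cone, and that it does not depend on the characteristic. The latter fact lets us lift everything to $\co[t]$.

Our toric schemes have the same dimension as the local model. They differ from the toric schemes of Pappas and Rapoport \cite{PR2}, and from the moment polytopes of Zhou \cite{Zh}, which involve tori of dimension at most the rank of the group.

For $p\ge5$, every adjoint group is a product of Weil restrictions of tamely ramified groups, and the condition on $\pi_1(G_{der})$ can be met by passing to a $z$-extension as in \cite[\S2.6]{HPR}. Without that condition the models need not be normal \cite{HLR}. For $p=2,3$ there are absolutely simple groups that are wildly ramified, and we do not treat these.

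\section{Local models}

\subsection{}\label{setup}
Let $k$ be an algebraic closure of $\mathbb F_p$. Let $K/F$ be an extension of degree $r$ of complete discretely valued fields of characteristic $0$ with residue field $k$. We also allow $K=F=k((\varpi))$. A local model over a $p$-adic field becomes, after unramified base change, a product of the models considered below.

Let $\varpi$ be a uniformizer of $K$, with minimal polynomial $Q(u)$ over $F$. Let $G$ be a connected reductive group over $K$. \emph{We assume throughout that $G$ splits over $K(\pi)$, where $\pi^e=\varpi$ and $p\nmid e$, and that $p\nmid|\pi_1(G_{der})|$.} Let $F'$ be a finite Galois extension of $F$ containing $K(\pi)$, and $\co$ its ring of integers. The roots of $Q$ have the form $(\eta_j\pi)^e$ with $\eta_1,\dots,\eta_r\in\co^\times$. We choose the $\eta_j$ so that $\eta_i=\eta_j$ in $k$ whenever $\eta_i^e=\eta_j^e$ in $k$.

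The group $G$ is quasi-split. Let $H$ be its pinned split form over $\co$, with maximal torus $T_H$. Put $u=v^e$. The group $\Delta=\mathrm{Gal}(K(\pi)/K)$ acts on $H$ by pinned automorphisms, and on $\co[v]$ by scaling $v$. Fix an alcove $\ba$ in the standard apartment. Let $\cf$ be the set of facets in its closure, and fix a special vertex $o\in\cf$. For $x\in\cf$, let $\cg_x$ be the smooth affine group scheme over $\co[u]$ attached to $x$ in \cite{PZ} and \cite[\S3]{Le}. Over $\co[u^{\pm1}]$ all the $\cg_x$ equal $(\mathrm{Res}_{\co[v^{\pm1}]/\co[u^{\pm1}]}H)^\Delta$, and the identity extends to maps $\cg_\ba\to\cg_x$.

\subsection{}
Let $Gr_x^Q$ be the ind-scheme over $\co$ that classifies $\cg_x$-torsors on the $u$-line, trivialized away from $Q=0$. Its generic fiber is the product of the affine Grassmannians of $H$ at the points $v=\eta_j\pi$. Its special fiber is the affine flag variety $\Fl_x$ of $\cg_x\otimes k[[u]]$.

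A geometric conjugacy class of coweights of $\mathrm{Res}_{K/F}G$ is thus a tuple $\mu=(\mu_1,\dots,\mu_r)$ of dominant coweights of $H$. Let $M_x\subset Gr_x^Q$ be the closure of the Schubert variety $\prod_jGr_{H,\le\mu_j}$ of the generic fiber. This is the base change to $\co$ of the \emph{local model} of level $x$.

Let $W_0$ be the relative Weyl group, $\bar\mu$ the image of $\sum_j\mu_j$ in $X_*(T_H)_\Delta$, and $\Omega=W_0\bar\mu$. For $\nu\in\Omega$, let $t_\nu$ be the translation in the Iwahori-Weyl group and $S_\nu\subset\Fl_\ba$ its Schubert variety. All the $t_\nu$ have the same length $d$. The \emph{admissible locus} is the reduced scheme $A=\bigcup_{\nu\in\Omega}S_\nu$. The following result is due to Zhu \cite{Z}, Pappas and Zhu \cite{PZ} and Levin \cite[\S4]{Le}.

\begin{thm}\label{coh}
The scheme $M_x$ is projective and flat over $\co$, and its special fiber is reduced. Moreover $M_\ba\otimes k=A$.
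\end{thm}

Since the generic fiber is normal, it follows that $M_x$ is normal.

\subsection{}\label{bundles}
Let $L_x$ be the determinant line bundle on $Gr_x^Q$ for the adjoint representation of $\cg_x$. If $\mathfrak p$ denotes the lattice $\mathrm{Lie}\,\cg_x$, its fiber at a point $g$ with values in a field is
\begin{equation}\label{det}
\det\bigl(\mathfrak p/(\mathfrak p\cap\Ad_g\mathfrak p)\bigr)\otimes\det\bigl(\Ad_g\mathfrak p/(\mathfrak p\cap\Ad_g\mathfrak p)\bigr)^{-1}.
\end{equation}
It is ample on $M_x$, and $L_\ba$ has degree $2$ on each Schubert curve of $\Fl_\ba$; see \cite[\S4]{Z} and \cite{PZ}. We pull all the $L_x$ back to level $\ba$. For $n\in\NN^\cf$, put $L^n=\bigotimes_xL_x^{n_x}$ and $|n|=\sum_xn_x$. Set
$$R=\bigoplus_{n\in\NN^\cf}H^0(M_\ba,L^n).$$
Let $[x]\in\NN^\cf$ be the basis vector indexed by $x$. For an $\NN^\cf$-graded ring, a subscript $x$ denotes the part with degrees in $\NN[x]$. Since $M_\ba\to M_x$ is birational and $M_x$ is normal, $R_x$ is the section ring of $(M_x,L_x)$. Thus $M_x=\Proj R_x$.

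\subsection{}\label{toric}
Let $C\subset\RR_{\ge0}^\cf\times\RR_{\ge0}^d$ be a rational polyhedral cone. Let $h:C\to\RR$ be a maximum of finitely many rational linear forms, and assume that $h$ takes integer values on the set $C_\ZZ$ of lattice points. With variables $y=(y_x)_{x\in\cf}$ and $z=(z_1,\dots,z_d)$, put
$$R(C,h)=\bigoplus_{(n,c)\in C_\ZZ}\co\,\pi^{h(n,c)}y^nz^c\ \subset F'[y,z].$$
This is the coordinate ring of a normal affine toric scheme over $\co$ with reduced special fiber; see \S\ref{end}. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be as in \S\ref{setup} and let $\mu$ be arbitrary. There is a pair $(C,h)$ as above with the following properties.

(1) There is a finitely generated $\NN^\cf$-graded $\co[\hbar]$-algebra $\tilde R$, whose graded pieces are free of finite rank, such that
$$\tilde R[\hbar^{-1}]\cong R[\hbar^{\pm1}],\qquad\tilde R/\hbar\tilde R\cong R(C,h).$$
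Thus, for every $x\in\cf$, the scheme $\Proj\tilde R_x$ is projective and flat over $\co[\hbar]$. It equals $M_x\times\Gm$ over $\hbar\ne0$, and its fiber at $\hbar=0$ is a normal toric $\co$-scheme with reduced special fiber.

(2) In this family, the flat limit of any union of Schubert varieties in $M_x\otimes k$ is a reduced union of torus orbit closures.

(3) The rings $R$ and $R_x$ and the schemes $M_x$ are normal and Cohen-Macaulay.
\end{thm}

The pair $(C,h)$ is described in terms of Demazure crystals in \S\ref{chains}.

\section{The admissible locus and Demazure crystals}

\subsection{}\label{km}
In Sections 2--4, $\kappa$ denotes either $k$ or an algebraic closure of $F'$. The Iwahori-Weyl group and the affine roots of $\cg_\ba\otimes\kappa((u))$ do not depend on $\kappa$. So we have $S_\nu$ and $A_\kappa$ over $\kappa$. For a simple affine root $\alpha_i$, let $x_i(\cdot)$ be the root homomorphism and $\dot s_i$ the usual representative of the reflection. Both are defined over $\co$.

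For each $\nu\in\Omega$, fix a reduced expression $t_\nu=s_{i_1}\cdots s_{i_d}\tau$. The element $\tau$ has length zero and is independent of $\nu$. The open cell of $S_\nu$ has the coordinates
\begin{equation}\label{cell}
(z_1,\dots,z_d)\mapsto x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_d}(z_d)\dot s_{i_d}\cdot\tau.
\end{equation}
A section of a line bundle on the cell is a polynomial in $z$, up to a constant factor. Its \emph{leading exponent} is its largest exponent for the lexicographic order with $z_1>\dots>z_d$.

We take $\tau$ as base point of its connected component. The Schubert varieties in this component are identified with those of a sum of affine Kac-Moody algebras, compatibly with the actions of the minimal parabolic subgroups; see \cite[\S9]{PR1} and \cite[Annexe A]{Lo}. The bundle $L^n$ becomes the line bundle $L(\Lambda_n)$ of a dominant weight $\Lambda_n$, which is linear in $n$ and independent of $\kappa$. By \S\ref{bundles}, $L_\ba=L(\rho)^2$, where $\rho$ is the sum of the fundamental weights.

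Let $\Lambda$ be dominant. Let $V(\Lambda)$ be the Weyl module over $\kappa$, with highest weight vector $v_\Lambda$. Let $B(\Lambda)$ be its crystal, with highest element $b_\Lambda$, and let $\{b^*\}_{b\in B(\Lambda)}$ be the dual canonical basis of the graded dual $V(\Lambda)^*$. Let
$$B_\nu(\Lambda)=\{\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_d}^{a_d}b_\Lambda;\ a\in\NN^d\}\setminus\{0\}$$
be the Demazure crystal. We use the following facts.

(a) If $Y$ is a nonempty union of Schubert varieties, then $H^i(Y,L(\Lambda))=0$ for $i>0$, and $V(\Lambda)^*\to H^0(Y,L(\Lambda))$ is surjective (\cite{Ma}, \cite{Li2}).

(b) The section $b^*$ vanishes on $S_\nu$ if $b\notin B_\nu(\Lambda)$. If $b\in B_\nu(\Lambda)$, then $\tilde e_{i_d}^{\max}\cdots\tilde e_{i_1}^{\max}b=b_\Lambda$ (\cite[\S3]{K3}).

(c) Let the Chevalley generators act on $V(\Lambda)^*$ through the anti-involution exchanging $e_i$ and $f_i$. Then $f_i^{(m)}b^*$ is zero for $m>\varphi_i(b)$ and equals $(\tilde f_i^{\max}b)^*$ for $m=\varphi_i(b)$. The same holds for $e_i$ and $\varepsilon_i$ (\cite[Lemma 5.1.1]{K2}).

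\subsection{}
For $b\in B_\nu(\Lambda)$, put $b_0=b$, $a_j=\varepsilon_{i_j}(b_{j-1})$ and $b_j=\tilde e_{i_j}^{a_j}b_{j-1}$. Define $c_\nu(b)=(c_1,\dots,c_d)$ by
\begin{equation}\label{ac}
c_j=\varphi_{i_j}(b_{j-1})=\Bigl\langle\Lambda-\sum_{l>j}a_l\alpha_{i_l},\alpha_{i_j}^\vee\Bigr\rangle-a_j.
\end{equation}
This formula can be solved for $a$ over $\ZZ$, so $c_\nu$ is injective. The next statement is a variant of Kaveh's interpretation of string parameters \cite{Kav}.

\begin{prop}\label{basis}
The sections $b^*$ with $b\in\bigcup_\nu B_\nu(\Lambda)$ form a basis of $H^0(A_\kappa,L(\Lambda))$. For $b\in B_\nu(\Lambda)$, the leading exponent of $b^*$ on $S_\nu$ is $c_\nu(b)$.
\end{prop}

\begin{proof}
Let $w\in V(\Lambda)$. By (c), the polynomial $b^*(x_i(z)\dot s_iw)$ has degree at most $\varphi_i(b)$, and its coefficient in that degree is $(\tilde f_i^{\max}b)^*(\dot s_iw)$. The vector $(\tilde f_i^{\max}b)^*$ is a lowest weight vector for the $i$-th $SL_2$. So $\dot s_i$ acts on it, up to sign, as the top divided power of $e_i$. Hence this coefficient equals $\pm(\tilde e_i^{\max}b)^*(w)$.

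Apply this $d$ times. By (b), the leading term of $b^*$ in the coordinates \eqref{cell} is $\pm z^{c_\nu(b)}$. So the $b^*$ with $b\in B_\nu(\Lambda)$ are independent on $S_\nu$, while the others vanish there. The first assertion now follows from (a).
\end{proof}

We record two consequences. First, let $p_\nu(z)$ be the restriction of $b_\rho^*$ to the cell. Then
\begin{equation}\label{rho}
\text{the leading exponent of $p_\nu$ is }\one=(1,\dots,1).
\end{equation}
Second, let $W_o$ be the Weyl group of the special vertex $o$. The cosets $t_\nu W_o$ form a single $W_o$-orbit, so one of them, say $t_{\nu_0}W_o$, is the largest in the Bruhat order. Since $\tau W_o\tau^{-1}$ fixes $\Lambda_{[o]}$, we have
\begin{equation}\label{special}
B_\nu(\Lambda_{\ell[o]})\subset B_{\nu_0}(\Lambda_{\ell[o]})\qquad(\nu\in\Omega,\ \ell\in\NN).
\end{equation}

\subsection{}
We call a subset of a lattice \emph{conical} if it is the set of all lattice points in a finite union of rational polyhedral cones. For $\nu,\nu'\in\Omega$, possibly equal, put
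$$\cc_{\nu\nu'}=\{(n,c_\nu(b),c_{\nu'}(b));\ n\in\NN^\cf,\ b\in B_\nu(\Lambda_n)\cap B_{\nu'}(\Lambda_n)\}.$$

\begin{prop}\label{conical}
The set $\cc_{\nu\nu'}$ is conical.
\end{prop}

\begin{proof}
We follow the method of \cite{Li1} and \cite{NZ}. Call a function \emph{tropical} if it is built from integral linear forms by sums, differences and maxima. Finitely many weak inequalities between tropical functions define a conical set.

For $a\in\NN^d$, let $b_\nu(a)=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_d}^{a_d}b_\infty\in B(\infty)$. Let $(j_1,\dots,j_N)$ consist of $d$ copies of a list of all simple roots. Consider Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_{j_1}\otimes\dots\otimes B_{j_N}$, where the $B_j\cong\ZZ$ are the elementary crystals \cite[Theorem 2.2.1]{K3}. The tensor product rule gives
\begin{gather*}
\tilde f_i^m(b\otimes b')=\tilde f_i^{m'}b\otimes\tilde f_i^{m-m'}b',\quad m'=\min\bigl(m,\max(0,\varphi_i(b)-\varepsilon_i(b'))\bigr),\\
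\varepsilon_i(b\otimes b')=\max\bigl(\varepsilon_i(b),\varepsilon_i(b')-\langle\wt b,\alpha_i^\vee\rangle\bigr).
\end{gather*}
Each of the $d$ operators $\tilde f_{i_j}^{a_j}$ therefore reaches at most one new copy of the list, counted from the right. So $b_\nu(a)$ lies in $b_\infty\otimes B_{j_1}\otimes\dots\otimes B_{j_N}=\ZZ^N$. The same formulas show that its coordinates and the numbers $\varepsilon_i(b_\nu(a))$ are tropical functions of $a$.

The crystal $B(\Lambda)$ embeds in $B(\infty)$ compatibly with the $\tilde e_i$ \cite{K1}. Hence $a\in\NN^d$ comes from an element of $B_\nu(\Lambda_n)$ exactly when, for all $j$, the right side of \eqref{ac} is nonnegative and
$$\varepsilon_{i_j}\bigl(b_\nu(0,\dots,0,a_{j+1},\dots,a_d)\bigr)=0.$$
Two such sequences $a$ and $a'$, for $\nu$ and $\nu'$, come from the same element exactly when $b_\nu(a)=b_{\nu'}(a')$. By \eqref{ac}, $a$ and $a'$ are integral linear functions of $(n,c,c')$. So $\cc_{\nu\nu'}$ is defined by finitely many weak inequalities between tropical functions.
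\end{proof}

\section{Loop rotation and affine charts}

\subsection{}\label{family}
Put $Q_t(u)=\prod_j(u-(\eta_jt)^e)$. Let $Gr$ be the functor over $\co[t]$ of $\cg_\ba$-torsors trivialized away from $Q_t=0$. Its fiber at $t=\pi$ is $Gr_\ba^Q$, and its fiber at $t=0$ is the affine flag variety over $\co$.

Scaling $v$ preserves the open cells from which the $\cg_x$ are built, so it extends to the $\cg_x$; compare \cite[\S5]{Z}. Scaling $v$ and $t$ together defines the \emph{rotation} action of $\Gm$ on $Gr$. We normalize weights so that $t$ has weight $1$. The determinant bundles $L_x$ are defined on $Gr$ and are equivariant. Where $t$ is invertible, the divisor $Q_t=0$ misses $u=0$. So there the $L_x$ are all identified with one equivariant bundle $L$.

By the choice of the $\eta_j$, the translates under $\Delta$ of the divisor $\prod_j(v-\eta_j)=0$ are disjoint. Hence the fiber of $Gr$ at $t=1$ is the Beilinson-Drinfeld Grassmannian of $H$ at the points $v=\eta_j$. Over $\kappa$ it contains the Schubert variety
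$$X_\kappa=\prod_\eta Gr_{H,\le\mu(\eta)},\qquad\mu(\eta)=\sum_{j:\ \eta_j=\eta\text{ in }\kappa}\mu_j,$$
where $\eta$ runs over the distinct images of the $\eta_j$ in $\kappa$. This variety is normal, and the complement of its open orbit $X_\kappa^\circ$ has codimension at least $2$. For $\ell\ge0$ the higher cohomology of $L^\ell$ on $X_\kappa$ vanishes. By the product formula for affine Demazure modules \cite{FL}, $\dim H^0(X_\kappa,L^\ell)$ does not depend on $\kappa$.

Rotation by $\pi$ identifies $X_{F'}$ with the generic fiber of $M_\ba$. So Theorem \ref{coh} and Proposition \ref{basis} give, for both choices of $\kappa$,
\begin{equation}\label{hilb}
\dim H^0(X_\kappa,L^\ell)=\dim H^0(A_k,L_\ba^\ell)=\dim H^0(A_\kappa,L_\ba^\ell).
\end{equation}

\subsection{}
Let $\nu=w\bar\mu\in\Omega$, with $w\in W_0$. Let $s_\nu$ be the section of $Gr$ over $\co[t]$ given by the norm under $\Delta$ of $\prod_j(w\mu_j)(v-\eta_jt)$. It is equivariant for rotation and is fixed by the maximal split torus $T_0$. Its value at $t=0$ is $t_\nu$; this fixes our sign convention. Its value at $t=1$ lies in $X_\kappa^\circ$.

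Put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, and let $x_{\beta_j}$ be the conjugate of $x_{i_j}$ by $\dot s_{i_1}\cdots\dot s_{i_{j-1}}$. Define
$$\psi_\nu:\mathbb A^d_{\co[t]}\to Gr,\qquad z\mapsto x_{\beta_1}(z_1)\cdots x_{\beta_d}(z_d)\,s_\nu.$$
This map is equivariant for a diagonal action of $T_0\times\Gm$. At $t=0$ it is the map \eqref{cell}.

The ind-scheme $Gr\otimes\kappa[t]$ is pulled back from the Beilinson-Drinfeld Grassmannian of a parahoric group scheme over a curve, so it is ind-proper. Let $M^\kappa$ be the closure in it of $\Gm\cdot X_\kappa$. It is flat over $\kappa[t]$. It is projective, since $L_\ba$ is ample on its fibers.

\begin{prop}\label{charts}
The fiber of $M^\kappa$ at $t=0$ is $A_\kappa$, and each $\psi_\nu$ gives an open immersion $\mathbb A^d_{\kappa[t]}\to M^\kappa$.
\end{prop}

\begin{proof}
Put $U=\mathbb A^d_{\kappa[t]}$. Over $t\ne0$, the map $\psi_\nu$ sends $U$ into $\Gm\cdot X_\kappa^\circ$. So it factors through $M^\kappa$, and the fiber at $t=0$ contains $A_\kappa$. By \eqref{hilb} these two schemes have the same Hilbert polynomial, so they are equal.

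By the fiberwise criterion, $\psi_\nu:U\to M^\kappa$ is \'etale at the origin. The $\beta_j$ are the inversions of a translation, so their pairings with $\nu$ are nonzero and of the same sign. Hence some cocharacter of $T_0\times\Gm$ contracts $U$ to the origin. The non-\'etale locus is closed and stable and misses the origin, so it is empty. The complement of the diagonal in $U\times_{M^\kappa}U$ is then closed and stable in $U\times U$, and is empty for the same reason. Thus $\psi_\nu$ is an \'etale monomorphism, hence an open immersion.
\end{proof}

\subsection{}\label{orders}
Fix $\nu$. Choose a generator $\sigma_x$ of $\psi_\nu^*L_x$ over $\co[z,t]$ for each $x\in\cf$. It is unique up to $\co^\times$, so it is a weight vector. We scale the $\sigma_x$ so that they agree at $t=1$. Put $\sigma^n=\bigotimes_x\sigma_x^{n_x}$, and let $\lambda_\nu(n,c)$ be the rotation weight of $z^c\sigma^n$. This is an integral linear form in $(n,c)$, independent of $\kappa$.

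Define a total order $\prec_\nu$ on the group $\ZZ^d$ by comparing first the values $\lambda_\nu(0,c)$, and breaking ties lexicographically. A nonzero $f\in H^0(X_\kappa,L^\ell)$ is a polynomial $\sum f_cz^c$ in the chart $\psi_\nu|_{t=1}$. Let $c_\nu(f)$ be its largest exponent for $\prec_\nu$.

We extend $f$ to an invariant section over $t\ne0$, and view it as a rational section of $L^n$ for any $n$ with $|n|=\ell$. Then
\begin{equation}\label{expand}
\psi_\nu^*(t^mf)=\sum_cf_c\,t^{m-\lambda_\nu(n,c)}z^c\,\sigma^n.
\end{equation}
We claim that
\begin{equation}\label{regular}
t^mf\in H^0(M^\kappa,L^n)\iff m\ge\lambda_\nu(n,c_\nu(f))\text{ for all }\nu\in\Omega.
\end{equation}
The right side says that $t^mf$ is regular on every chart. Assume this, and take the least $j\ge0$ such that $t^{m+j}f$ is regular on $M^\kappa$. If $j>0$, then $t^{m+j}f$ is nonzero on $A_\kappa$ but vanishes on all the open cells. This is impossible because $A_\kappa$ is reduced.

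\subsection{}
We now construct the anticanonical section. We write $\partial_z=\partial_{z_1}\wedge\dots\wedge\partial_{z_d}$.

\begin{prop}\label{theta}
There is a section $\theta$ of $\omega^{-1}_{X_\kappa^\circ}$ with the following property. In each chart $\psi_\nu|_{t=1}$ we have $\theta=\theta_\nu(z)\partial_z$, where the terms of $\theta_\nu$ with largest $\lambda_\nu(0,c)$ form a nonzero multiple of $p_\nu$. In particular, the largest exponent of $\theta_\nu$ for $\prec_\nu$ is $\one$.
\end{prop}

\begin{proof}
Let $M^\circ\subset M^\kappa$ be the union of $\Gm\cdot X_\kappa^\circ$ and the charts. It is smooth over $\kappa[t]$. Let $\omega$ be its relative canonical bundle. We first show that

(a) $L_\ba\cong\omega^{-2}$ on $M^\circ$.

On $X_\kappa^\circ$ both bundles are homogeneous. The stabilizer of a $T_H$-fixed point is smooth and connected with maximal torus $T_H$, so it suffices to compare $T_H$-weights there. In \eqref{det}, the first quotient is the tangent space and the second has the opposite weights. So $L\otimes\omega^2$ is trivial on $X_\kappa^\circ$. Extend a generator to an invariant generator over $t\ne0$. On the chart $\psi_\nu$ it is a constant times $t^m\sigma_\ba\otimes\partial_z^{-2}$, for some $m\in\ZZ$. At the point $t_\nu$, the two quotients in \eqref{det} are the sums of the root spaces for the $\beta_j$ and for the $-\beta_j$, and the first is the relative tangent space. Hence $\sigma_\ba\otimes\partial_z^{-2}$ has weight zero, and $m=0$. This proves (a).

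Let a hat denote base change to $\kappa[[t]]$. By \S\ref{km}(a), the structure sheaf of $A_\kappa$ has no $H^1$ or $H^2$. Deformation theory and Grothendieck's existence theorem give $\Pic(\hat M^\kappa)=\Pic(A_\kappa)$. Let $\mathcal N$ be the lift of $L(\rho)$. Then $\mathcal N^2\cong L_\ba$. Since $H^1(A_\kappa,L(\rho))=0$, the section $b_\rho^*$ lifts to $\mathcal N$.

The regular scheme $\hat M^\circ$ contains $\mathbb A^d_{\kappa[[t]]}$ as a dense open subscheme. So its Picard group is freely generated by the prime divisors in the complement, and has no torsion. By (a), $\mathcal N\cong\omega^{-1}$ on $\hat M^\circ$. By flat base change, there is therefore a section of $\omega^{-1}$ on $M^\circ$ whose restriction to each open cell of $A_\kappa$ is a nonzero multiple of $p_\nu\partial_z$.

All monomials $z^c$ of $p_\nu$ have the same value of $\sum_jc_j\beta_j$. By \eqref{rho}, $p_\nu\partial_z$ thus has the rotation weight of $z_1\cdots z_d\partial_z$, which is zero. So we may replace the section by its component of weight zero. In the chart $\psi_\nu$, this component is a combination of the terms $t^{\lambda_\nu(0,\one-c)}z^c\partial_z$ with $\lambda_\nu(0,\one-c)\ge0$. Its restriction to $t=1$ is the required $\theta$.
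\end{proof}

\section{The monoid of leading exponents}

\subsection{}\label{trace}
In this subsection, $X$ is a normal projective variety over an algebraically closed field, $L$ is a line bundle on $X$, and $X^\circ$ is a smooth open subvariety with complement of codimension at least $2$. We are given finitely many open charts $\mathbb A^d\subset X^\circ$, indexed by $\nu\in\Omega$, each with a total order $\prec_\nu$ on the group $\ZZ^d$. As before, $c_\nu(f)$ denotes the largest exponent of a section $f$. We assume that some section $\theta$ of $\omega_{X^\circ}^{-1}$ has largest exponent $\one$ in every chart.

Suppose that the characteristic is positive, and let $q$ be a power of it. Multiplication by $\theta^{q-1}$, followed by the trace of Frobenius, gives additive maps
$$\Phi_q:H^0(X,L^{q\ell})\to H^0(X,L^\ell)\qquad\text{with }\Phi_q(f^qg)=f\Phi_q(g).$$
In a chart, $\Phi_q(g)=\Tr(g\theta_\nu^{q-1})$, where $\Tr$ sends $a^qz^{qc+(q-1)\one}$ to $az^c$ and kills all other monomials \cite[\S1.3]{BK}. The largest exponent of $g\theta_\nu^{q-1}$ is $c_\nu(g)+(q-1)\one$. With the convention $c_\nu(0)=-\infty$, we get
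\begin{equation}\label{frob}
q\,c_\nu(\Phi_q(g))\preceq_\nu c_\nu(g),\quad\text{with equality if }c_\nu(g)\in q\ZZ^d.
\end{equation}
In particular the constant $\Phi_q(1)$ is nonzero. We rescale so that $\Phi_q(1)=1$.

Call a basis of $H^0(X,L)$ \emph{adapted} if, for every $\nu$, its members have distinct values of $c_\nu$. Then $c_\nu(f)$ is the largest value of $c_\nu$ on the members occurring in $f$. So the set
$$\Sigma(L)=\{(c_\nu(\vartheta))_{\nu\in\Omega};\ \vartheta\text{ in the basis}\}\subset(\ZZ^d)^\Omega$$
is determined by the dimensions of the spaces $\{f;\ c_\nu(f)\preceq_\nu\bc_\nu\text{ for all }\nu\}$, for $\bc\in(\ZZ^d)^\Omega$. It is therefore independent of the adapted basis.

\begin{lem}\label{adapted}
In any characteristic, $H^0(X,L)$ has an adapted basis, and $N\Sigma(L)\subset\Sigma(L^N)$ for all $N\ge1$.
\end{lem}

\begin{proof}
Fix $N$. For each $\nu$, choose an integral linear form on $\ZZ^d$ that is strictly increasing for $\prec_\nu$ on the finitely many exponents occurring in $\theta$, $H^0(X,L)$ and $H^0(X,L^N)$. Let $\deg_\nu$ be the corresponding weighted degree of polynomials. For $D\in\ZZ^\Omega$, put
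$$V^D=\{f\in H^0(X,L);\ \deg_\nu f\le D_\nu\text{ for all }\nu\},\qquad V^{<D}=\sum_{D'\le D,\ D'\ne D}V^{D'}.$$
For every $D$, lift a basis of $V^D/V^{<D}$ to $V^D$. The lifts have degree vector exactly $D$. By induction on $\sum_\nu D_\nu$, all the lifts together span $H^0(X,L)$. It suffices to show that, for each $\nu$, they have distinct values of $\deg_\nu$.

Assume first that the characteristic is positive. Suppose that two lifts $\vartheta,\vartheta'$ have degree vectors $D,D'$ with $D_\nu=D'_\nu$. They have the same largest exponent in the chart $\nu$. So $\vartheta=g_1+g_2$, where $\deg_\nu g_1<D_\nu$ and $g_2$ is a multiple of $\vartheta'$. If $D=D'$, this contradicts the choice of the lifts. Otherwise we may assume, by symmetry, that $D'_{\nu'}<D_{\nu'}$ for some $\nu'$. Write
$$\vartheta=\Phi_q(\vartheta^q)=g_1'+g_2',\qquad g_i'=\Phi_q(g_i\vartheta^{q-1}).$$
For every $\nu''\in\Omega$, the formula for $\Phi_q$ gives
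$$\deg_{\nu''}g_i'\le D_{\nu''}+\tfrac1q(\deg_{\nu''}g_i-D_{\nu''}).$$
Degrees are integers. So for large $q$ both $g_i'$ lie in $V^D$, with $\deg_\nu g_1'<D_\nu$ and $\deg_{\nu'}g_2'<D_{\nu'}$. Hence $\vartheta\in V^{<D}$, a contradiction. This proves the existence of an adapted basis, for $L$ and likewise for $L^N$.

Now let $\vartheta$ belong to the basis for $L$, and fix $\nu_1\in\Omega$. The expansion of $\vartheta^N$ in the basis for $L^N$ contains a member $\vartheta'$ with $c_{\nu_1}(\vartheta')=Nc_{\nu_1}(\vartheta)$. We have $c_\nu(\vartheta')\preceq_\nu Nc_\nu(\vartheta)$ for all $\nu$. Take $q\ge N$ and put $g=\Phi_q(\vartheta'\vartheta^{q-N})$. By \eqref{frob}, $c_{\nu_1}(g)=c_{\nu_1}(\vartheta)$, so $\vartheta$ occurs in $g$. Hence, for every $\nu$,
$$q\,c_\nu(\vartheta)\preceq_\nu q\,c_\nu(g)\preceq_\nu c_\nu(\vartheta')+(q-N)c_\nu(\vartheta).$$
Therefore $c_\nu(\vartheta')=Nc_\nu(\vartheta)$ for all $\nu$, which is the second assertion.

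In characteristic $0$, spread out the data over a finitely generated $\ZZ$-algebra. The geometric fiber at a general closed point satisfies the same hypotheses. The finitely many spaces $V^D$ and $V^{<D}$, for $L$ and for $L^N$, keep their dimensions there. Both assertions depend only on the numbers $\dim V^D/V^{<D}$, so they follow from the previous case.
\end{proof}

\subsection{}
By Proposition \ref{theta}, the lemma applies to $X_\kappa$. Put $\Sigma_\ell=\Sigma(L^\ell)$. An element $\bc=(\bc_\nu)$ of $\Sigma_\ell$ is determined by any one of its components. For $n\in\QQ_{\ge0}^\cf$ with $|n|=\ell$, put
$$m(n,\bc)=\max_{\nu\in\Omega}\lambda_\nu(n,\bc_\nu).$$
We say that $\nu$ is \emph{active} for $(n,\bc)$ if it attains this maximum.

\begin{prop}\label{active}
Let $n\in\NN^\cf$. Then $(n,c,c')\in\cc_{\nu\nu'}$ if and only if there is $\bc\in\Sigma_{|n|}$ such that $\bc_\nu=c$, $\bc_{\nu'}=c'$, and both $\nu$ and $\nu'$ are active for $(n,\bc)$. Moreover, $\nu_0$ is active for $(\ell[o],\bc)$ for every $\bc\in\Sigma_\ell$.
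\end{prop}

\begin{proof}
Let $\{\vartheta_\bc\}$ be an adapted basis of $H^0(X_\kappa,L^{|n|})$. The space $H^0(M^\kappa,L^n)$ is spanned by weight vectors. So by \eqref{regular} it has the $\kappa[t]$-basis $\{t^{m(n,\bc)}\vartheta_\bc\}$. Since $H^1(A_\kappa,L^n)=0$, this restricts to a basis of $H^0(A_\kappa,L^n)$. By \eqref{expand}, the member indexed by $\bc$ is nonzero on $S_\nu$ exactly when $\nu$ is active, and then its leading exponent there is $\bc_\nu$.

Attach to a section on $A_\kappa$ the tuple of its leading exponents on all the $S_\nu$, with entry $-\infty$ where it vanishes. For the basis just found, and also for the basis of Proposition \ref{basis}, the finite entries at each $\nu$ are distinct. So in either basis, the number of members whose tuple is bounded by a given tuple equals the dimension of the space of sections obeying that bound. Hence the two bases give the same set of tuples. This proves the first assertion, and the second follows from \eqref{special}.
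\end{proof}

\subsection{}\label{chains}
Let
$$\Gamma^\kappa=\{(n,c_{\nu_0}(f),m);\ 0\ne f\in H^0(X_\kappa,L^{|n|}),\ t^mf\in H^0(M^\kappa,L^n)\}.$$
This is a submonoid of $\NN^\cf\times\NN^d\times\ZZ$, and it contains $\delta=(0,0,1)$. Expanding $f$ in an adapted basis and using \eqref{regular}, we get
\begin{equation}\label{gamma}
\Gamma^\kappa=\{(n,\bc_{\nu_0},m);\ \bc\in\Sigma_{|n|},\ m\ge m(n,\bc)\}.
\end{equation}

Put $g=|\Omega|$. A \emph{chain} consists of elements $\nu_1,\dots,\nu_g\in\Omega$, with repetitions allowed, and rational vectors $n^1,\dots,n^g$ and $c^0,\dots,c^g$ such that
$$|n^1|=\dots=|n^g|,\qquad(n^j,c^{j-1},c^j)\in\QQ_{\ge0}\cdot\cc_{\nu_{j-1}\nu_j}\quad(1\le j\le g).$$
Here $\nu_0$ is the element fixed in \eqref{special}, and $\QQ_{\ge0}\cdot\cc$ denotes the set of nonnegative rational multiples of elements of $\cc$. The \emph{value} of the chain is $(n^g,c^0,\lambda_{\nu_g}(n^g,c^g))$. Let $\mathcal H$ be the set of all values. It does not depend on $\kappa$. By Proposition \ref{conical}, it is the set of rational points of a finite union of rational polyhedral cones.

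\begin{prop}\label{monoid}
The monoid $\Gamma=\Gamma^\kappa$ does not depend on $\kappa$. There is a pair $(C,h)$ as in \S\ref{toric} such that $\mathcal H$ is the set of rational points of the graph of $h$, and
$$\Gamma=\{(n,c,m)\in C_\ZZ\times\ZZ;\ m\ge h(n,c)\}.$$
\end{prop}

\begin{proof}
Let $n\in\NN^\cf$, $c\in\ZZ^d$ and $m\in\QQ$, and put $\ell=|n|$. We first prove

(a) $(n,c,m)\in\mathcal H$ if and only if $c=\bc_{\nu_0}$ and $m=m(n,\bc)$ for some $\bc\in\Sigma_\ell$.

Let $\bc\in\Sigma_\ell$. Consider the $g$ affine functions $\lambda_\nu(\cdot,\bc_\nu)$ on the segment from $\ell[o]$ to $n$. By Proposition \ref{active}, $\nu_0$ attains their maximum at the initial point. Follow the maximum along the segment, changing the index only when necessary. Each change occurs at a rational point and increases the slope, so there are at most $g-1$ changes. Repeating the last index, we get $\nu_1,\dots,\nu_g$ and rational points $n^1,\dots,n^g=n$ of the segment such that $\nu_{j-1}$ and $\nu_j$ are both active for $(n^j,\bc)$.

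Choose $N\ge1$ such that all $Nn^j$ are integral. By Lemma \ref{adapted}, $N\bc\in\Sigma_{N\ell}$. By Proposition \ref{active}, $N(n^j,\bc_{\nu_{j-1}},\bc_{\nu_j})\in\cc_{\nu_{j-1}\nu_j}$. So $c^j=\bc_{\nu_j}$ defines a chain with value $(n,\bc_{\nu_0},m(n,\bc))$.

Conversely, take a chain with value $(n,c,m)$. Choose $N\ge1$ such that $N(n^j,c^{j-1},c^j)\in\cc_{\nu_{j-1}\nu_j}$ for all $j$. For each $j$, Proposition \ref{active} gives an element of $\Sigma_{N\ell}$. Consecutive ones share a component, so they all equal one element $\bc'$. We have $\bc'_{\nu_0}=Nc$. Since $\nu_g$ is active for $(Nn,\bc')$, we also have $m(Nn,\bc')=Nm$.

As $\nu_0$ is active for $(N\ell[o],\bc')$, the point $N(\ell[o],c,c)$ lies in $\cc_{\nu_0\nu_0}$. This set is conical, so it contains $(\ell[o],c,c)$. Hence $c=\bc_{\nu_0}$ for some $\bc\in\Sigma_\ell$. By Lemma \ref{adapted}, $N\bc=\bc'$. So $m(n,\bc)=m$, and (a) is proved.

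By (a) and \eqref{gamma}, $\Gamma^\kappa$ is the set of lattice points of $\mathcal H+\QQ_{\ge0}\delta$. So it is conical and independent of $\kappa$. Since it is closed under addition, $\mathcal H+\QQ_{\ge0}\delta$ is convex. A convex finite union of rational polyhedral cones is a rational polyhedral cone. Let $C$ be the projection of this cone along $\delta$. By (a), $\mathcal H$ is the graph of a function on the rational points of $C$, with integer values on $C_\ZZ$. This function describes the lower boundary of the cone, so it extends to a maximum $h$ of finitely many rational linear forms.
\end{proof}

\begin{rmk}
Up to the change of coordinates \eqref{ac}, the slice of $C$ over $n$ is the string polytope of $B_{\nu_0}(\Lambda_{|n|[o]})$. Thus the generic fiber of the toric scheme is the same for all levels. The level is recorded by the convex function $h(n,\cdot)$.
\end{rmk}

\section{Proof of the main theorem}

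\subsection{}\label{lift}
We first lift to $\co$. Let $\mathcal X$ be the flat closure of $X_{F'}$ in the fiber of $Gr$ at $t=1$. The maps $\psi_\nu|_{t=1}$ factor through $\mathcal X$. By Proposition \ref{charts}, $\mathcal X\otimes k$ therefore contains $X_k$, and by \eqref{hilb} the two are equal. So $V_\ell=H^0(\mathcal X,L^\ell)$ is a free $\co$-module with $V_\ell\otimes\kappa=H^0(X_\kappa,L^\ell)$.

Let $V_{n,m}\subset V_{|n|}$ be the submodule of those $f$ whose exponents $c$ in each chart $\nu$ satisfy $\lambda_\nu(n,c)\le m$. Let $V_{n,c,m}\subset V_{n,m}$ be defined by the further condition $c_{\nu_0}(f)\preceq_{\nu_0}c$. This is the kernel of a map between finite free $\co$-modules, namely the map that lists the forbidden coefficients. After tensoring this map with $\kappa$, its kernel has dimension
$$\#\{c'\preceq_{\nu_0}c;\ (n,c',m)\in\Gamma^\kappa\}.$$
By Proposition \ref{monoid}, this number is independent of $\kappa$. So the map has constant rank, and its kernel commutes with reduction to $k$. In particular, if $(n,c,m)\in\Gamma$, then some $f\in V_{n,m}$ has $c_{\nu_0}(f)=c$ with leading coefficient $1$.

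Write $f(z)$ for the expansion of $f$ in the chart $\psi_{\nu_0}|_{t=1}$, and put
$$\cR=\bigoplus_{n,m}\{y^nt^mf(z);\ f\in V_{n,m}\}\ \subset\co[y,z,t^{\pm1}].$$
This is an $\co[t]$-algebra, graded by $(n,m)$. For $\gamma=(n,c,m)$, write $\chi^\gamma=y^nz^ct^m$. From now on, the leading term of a homogeneous element refers to $\prec_{\nu_0}$. Its exponent lies in $\Gamma$, and we have just seen that every $\gamma\in\Gamma$ is realized by a homogeneous $f_\gamma\in\cR$ with leading term $\chi^\gamma$.

For fixed $(n,m)$ there are finitely many such $\gamma$. Subtracting leading terms shows that any such family $\{f_\gamma\}$ is an $\co$-basis of $\cR$. Taking $f_{\gamma+\delta}=tf_\gamma$, we see that $\cR$ is free over $\co[t]$, with a basis indexed by $C_\ZZ$. Moreover, by \eqref{regular},
\begin{equation}\label{modp}
\cR\otimes_\co k=\bigoplus_nH^0(M^k,L^n).
\end{equation}

\subsection{}
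The algebra $\cR$ specializes to the section ring of the local model.

\begin{prop}\label{spec}
There is an isomorphism of $\NN^\cf$-graded $\co$-algebras $\cR/(t-\pi)\cong R$.
\end{prop}

\begin{proof}
Let $f\in V_{n,m}$. Extend $f$ invariantly over $\co[t^{\pm1}]$, and evaluate $t^mf$ at $t=\pi\in F'^\times$. This gives a section of $L^n$ on the generic fiber of $M_\ba$. The maps $\psi_\nu|_{t=\pi}$ factor through $M_\ba$, and their special fibers are the open cells of $A$. By \eqref{expand}, the pullback of our section along each of them has coefficients in $\co$. Since $M_\ba\otimes k=A$ is reduced, the argument for \eqref{regular} applies with a uniformizer of $\co$ in place of $t$. So the section is regular on $M_\ba$.

We obtain a graded homomorphism $\cR/(t-\pi)\to R$. Consider the composite
$$(\cR_n\otimes k)/t\to H^0(M_\ba,L^n)\otimes k\to H^0(A,L^n).$$
By \eqref{expand}, under \eqref{modp} it is the restriction map from $M^k$ to $A$. So it is bijective. The second map is injective, hence the first is bijective. The modules $\cR_n/(t-\pi)$ and $H^0(M_\ba,L^n)$ are finite and free over $\co$, so the proposition follows from Nakayama's lemma.
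\end{proof}

\subsection{}
Let $Y\subset A$ be a union of Schubert varieties. Let $I_Y\subset\cR\otimes k$ be the ideal of sections vanishing on $Y$. It is homogeneous and contains $t$. Let $\Gamma_Y\subset\Gamma$ be the set of leading exponents of its nonzero homogeneous elements. This is an ideal of the monoid $\Gamma$.

\begin{prop}\label{radical}
If $\gamma\in\Gamma$ and $N\gamma\in\Gamma_Y$ for some $N\ge1$, then $\gamma\in\Gamma_Y$.
\end{prop}

\begin{proof}
We use the maps $\Phi_q$ on $X_k$. By \eqref{frob} and \eqref{regular}, the rule $t^{qm}f\mapsto t^m\Phi_q(f)$ sends the part of degree $(qn,qm)$ of $\cR\otimes k$ to the part of degree $(n,m)$. We denote this map by $\Phi_q$ as well. By \eqref{expand} and Proposition \ref{theta}, on the open cell of $S_\nu$ it induces $f\mapsto\Tr(fp_\nu^{q-1})$, up to a nonzero constant.

Let $Z\to S_\nu$ be the Bott-Samelson resolution, with boundary divisors $Z_1,\dots,Z_d$. Then $\omega_Z^{-1}\cong\mathcal O_Z(\sum_jZ_j)\otimes L(\rho)$; see \cite{Ma} and \cite[\S2.2]{BK}. So $p_\nu\partial_z$ extends to an anticanonical section of $Z$ that vanishes on every $Z_j$. The map $f\mapsto\Tr(fp_\nu^{q-1})$ therefore preserves the ideal of each $Z_j$, and hence of each intersection of the $Z_j$. Every Schubert subvariety of $S_\nu$ is the image of $Z$ or of such an intersection. It follows that $\Phi_q$ preserves $I_Y$.

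Now take homogeneous $f\in\cR\otimes k$ and $f'\in I_Y$ with leading exponents $\gamma$ and $N\gamma$. For $q\ge N$, the element $\Phi_q(f'f^{q-N})$ lies in $I_Y$. By \eqref{frob}, its leading exponent is $\gamma$.
\end{proof}

\subsection{}
We prove parts (1) and (2) of Theorem \ref{main}, using a Rees algebra as in \cite{C}.

By Proposition \ref{monoid} and Gordan's lemma, $\Gamma$ has finitely many generators $\gamma_i$. Choose $f_{\gamma_i}$ as in \S\ref{lift}. For each of the finitely many $Y$, choose finitely many homogeneous elements of $I_Y$ whose leading exponents generate $\Gamma_Y$. There is an integral linear form $\xi$ on $\ZZ^d$ that is strictly increasing for $\prec_{\nu_0}$ on the exponents occurring in all these elements. Give $\chi^\gamma=y^nz^ct^m$ the degree $\xi(\gamma)=\xi(c)$.

For each $\gamma\in\Gamma$ on the graph of $h$, take for $f_\gamma$ a product of the $f_{\gamma_i}$, and put $f_{\gamma+j\delta}=t^jf_\gamma$ for $j\ge1$. Then every $f_\gamma$ is $\chi^\gamma$ plus terms of smaller $\xi$-degree. So the elements of $\cR$ of $\xi$-degree at most $j$ form the $\co[t]$-module $\cR_{\le j}$ spanned by the $f_\gamma$ with $\xi(\gamma)\le j$, and the associated graded ring is $\co[\Gamma]$. Likewise $I_Y$ has a basis consisting of products of the $f_\gamma$ with the chosen elements of $I_Y$. So its associated graded ideal is spanned by the $\chi^\gamma$ with $\gamma\in\Gamma_Y$.

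The Rees algebra $\bigoplus_{j\in\ZZ}\cR_{\le j}\hbar^j$ is generated over $\co[t,\hbar]$ by the $\hbar^{\xi(\gamma_i)}f_{\gamma_i}$. It is free over $\co[t,\hbar]$, with basis the $\hbar^{\xi(\gamma)}f_\gamma$ for $\gamma$ on the graph of $h$. Let $\tilde R$ be its quotient by $t-\pi$. By Proposition \ref{spec}, $\tilde R[\hbar^{-1}]\cong R[\hbar^{\pm1}]$. By Proposition \ref{monoid},
$$\tilde R/\hbar\tilde R=\co[\Gamma]/(t-\pi)=R(C,h).$$
This proves (1), apart from the properties of $R(C,h)$ verified in \S\ref{end}.

A union of Schubert varieties in $M_x\otimes k$ is the image of some $Y\subset A$. Its flat limit is $\Proj$ of the part with degrees in $\NN[x]$ of the ring $k[\Gamma]/(\chi^\gamma;\ \gamma\in\Gamma_Y)$. By Proposition \ref{radical}, this monomial ideal is radical. So the limit is a reduced union of torus orbit closures, which proves (2).

\subsection{}\label{end}
Finally we prove (3). The monoids $\Gamma$ and $C_\ZZ$ consist of all lattice points of rational polyhedral cones. By Hochster's theorem \cite{Ho}, $k[\Gamma]$ and $F'[C_\ZZ]$ are normal and Cohen-Macaulay. The second ring is the generic fiber of $R(C,h)$. The special fiber is $k[\Gamma]/(t)$, so it is Cohen-Macaulay. It is reduced, because the ideal $(t)$ is spanned by the monomials with $m>h(n,c)$ and $h$ is homogeneous.

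The two fibers of $R$ are graded algebras with finite-dimensional pieces, and by (1) they degenerate flatly to the fibers of $R(C,h)$. Reducedness, normality and Cohen-Macaulayness pass from the limit of such a degeneration to its general member. So both $R(C,h)$ and $R$ are flat over $\co$, with Cohen-Macaulay fibers, normal generic fiber and reduced special fiber. They are therefore Cohen-Macaulay and regular in codimension one, hence normal.

The same argument, applied to the faces of $\Gamma$ and $C$ lying over $\NN[x]$, treats $R(C,h)_x$ and $R_x$. Both properties pass to $\Proj$, and $M_x=\Proj R_x$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
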